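\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\T}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\spa}{\mathrm{span}}

\begin{document}

\title[Degenerate $SL_n$: the coordinate ring of $R_n$]
{Degenerate $SL_n$: an elementary computation of the coordinate ring of $R_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
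The degenerate flag variety of type $A$ has a desingularization $R_n$, due to Feigin and
Finkelberg. Feigin proved that its coordinate ring is the direct sum of the duals of certain
highest weight modules over the degenerate Lie algebra. We give a short self-contained proof.
The main step is to encode a point of $R_n$ by a sequence of triangular matrices and to add
a scalar to each of them. This moves the point into the orbit of the highest weight line.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g=\msl_n$, let $\fb$ be its Borel subalgebra and let $\g^a=\fb\ltimes\g/\fb$ be the
degenerate Lie algebra, in which $\g/\fb$ is an abelian ideal. The corresponding group acts on
the degenerate flag variety of \cite{Fe1} and on its desingularization $R_n$, constructed in
\cite{FF}. A point of $R_n$ is a collection of subspaces of $\bC^n$, one for each positive root.
In \cite{Fe2} Feigin attached a $\g^a$-module to each positive root. He then defined a module
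$M_\bm$ for every collection $\bm$ of non-negative integers labeled by the positive roots, as the
Cartan component of a tensor product. The main theorem of \cite{Fe2} is the following.

\begin{thm}\label{main}
The multi-homogeneous coordinate ring of $R_n$ is isomorphic to $\bigoplus_\bm M_\bm^*$, both as
a multi-graded algebra and as a $\g^a$-module.
\end{thm}

Let us recall what is known about the proof. The argument in \cite{Fe2} introduces generalized
Pl\"ucker relations and shows, by elimination of variables, that the ideal of $R_n$ is the
saturation of the ideal they generate. From this it deduces that the homogeneous components of
the coordinate ring are cocyclic modules, and identifies their duals.

A shorter proof can be assembled from later work. Feigin, Fourier and Littelmann
\cite[Proposition 1.1]{FFL2} observed that the coordinate ring of the closure of the orbit of a
cyclic line is the sum of the duals of the Cartan components. (For a recent multi-graded statement
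of this kind see \cite[Theorem A]{FM}.) Like the original proof, this route needs two more facts.
The first is that $R_n$ is an orbit closure. This is obtained by presenting $R_n$ as a tower of
$\bP^1$-fibrations \cite[Proposition 2.4]{FF} and identifying the orbit with an open cell.
Alternatively, one identifies $R_n$ with a Bott--Samelson variety \cite[Appendix]{CL}, for which
the density of an orbit is a dimension count \cite[\S 1.2]{M}. The second fact is that the modules
attached to the roots are exterior powers. In \cite{Fe2} this is derived from the presentation of
the PBW-graded modules found in \cite{FFL1}.

We prove both facts directly, so that no outside result is used. The new step is the proof of the
first one. We write each point of $R_n$ as an explicit limit of points of the orbit, using the
single matrix identity \eqref{key}. No fibrations, cells or dimension counts appear, and we do not
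need to know in advance that $R_n$ is irreducible. A related encoding of degenerate flags by
matrices is used in \cite[\S 3]{FF} to prove normality, and adding a scalar to a matrix to make it
invertible is a standard device. The second fact is a short computation with quadratic relations.
The final duality step is the argument of \cite{FFL2} with several gradings, and we claim no
novelty for it.

Section 1 contains the definitions. The results are stated in Section 2 and proved in Section 3.
In Section 4 we recover the cocyclicity theorem of \cite{Fe2}.

\section{Notation and main objects}
The definitions below are those of \cite{Fe2} and \cite{FF}. Unless stated otherwise, pairs of
indices $(i,j)$ and $(a,b)$ satisfy $1\le i\le j\le n-1$ and $1\le a\le b\le n-1$. Such pairs label
the positive roots.

\subsection{The degenerate algebra and its modules}
Let $w_1,\dots,w_n$ be the standard basis of $W=\bC^n$, let $W_i=\spa(w_1,\dots,w_i)$ and let
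$E_{p,q}$ be the matrix units. We take $\fb\subset\msl_n$ to be upper triangular. For $y\in\fb$ let
$\om_i(y)$ be the sum of the first $i$ diagonal entries of $y$. The abelian ideal
$(\fn^-)^a=\g/\fb$ has a basis formed by the classes $f_{a,b}$ of $E_{b+1,a}$. We write $(N^-)^a$
for the corresponding vector group. The adjoint action of $\fb$ on $\g/\fb$ extends to an action
$\circ$ by derivations on the polynomial ring $S=\bC[f_{a,b}]$.

Let $I_{i,j}\subset S$ be the smallest $\fb$-stable ideal containing the elements
\begin{equation}\label{gens}
f_{a,b}^2\ \text{ for } a\le i\le j\le b,\qquad f_{a,b}\ \text{ for all other } (a,b).
\end{equation}
Set $M_{i,j}=S/I_{i,j}$ and let $v_{i,j}$ be the class of $1$. This is a $\g^a$-module: $f_{a,b}$
acts by multiplication, and $y\in\fb$ acts by $P\mapsto y\circ P+\om_i(y)P$. (The second summand
only normalizes the weight of $v_{i,j}$ to be $\om_i$.)

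For a collection $\bm=(m_{i,j})$ of non-negative integers put
\[
T_\bm=\bigotimes_{i\le j}M_{i,j}^{\T m_{i,j}},\qquad
v_\bm=\bigotimes_{i\le j}v_{i,j}^{\T m_{i,j}},\qquad
M_\bm=S\cdot v_\bm\subset T_\bm .
\]
Since $\fb$ preserves the line $\bC v_\bm$, the space $M_\bm$ is a $\g^a$-submodule. Regrouping the
factors identifies $T_{\bm+\bm'}$ with $T_\bm\T T_{\bm'}$ and gives an inclusion
$M_{\bm+\bm'}\subset M_\bm\T M_{\bm'}$. The duals of these inclusions define the product in
$\bigoplus_\bm M_\bm^*$.

\subsection{The variety $R_n$}
Let $W_{i,j}=\spa(w_1,\dots,w_i,w_{j+1},\dots,w_n)$. The variety $R_n$ is the set of collections
$\bV=(V_{i,j})$ of subspaces $V_{i,j}\subset W_{i,j}$, $\dim V_{i,j}=i$, such that
\begin{equation}\label{Rn}
V_{i,j}\subset V_{i+1,j}\quad (i<j),\qquad
V_{i,j}\subset V_{i,j+1}+\bC w_{j+1}\quad (j<n-1).
\end{equation}
The second condition says that the projection along $w_{j+1}$ maps $V_{i,j}$ to $V_{i,j+1}$.
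The Pl\"ucker embeddings make $R_n$ a closed subvariety of $\prod_{i\le j}\bP(\Lambda^iW_{i,j})$.

Let $\bC\bX=\bigoplus_\bm\bC\bX_\bm$ be the ring of polynomial functions on
$\prod_{i\le j}\Lambda^iW_{i,j}$, graded by the degrees $m_{i,j}$ in the factors. Let $I(R_n)$ be the
ideal spanned by the multi-homogeneous polynomials vanishing on $R_n$. The coordinate ring of $R_n$ is
\[
Q_n=\bC\bX/I(R_n)=\bigoplus_\bm Q_\bm .
\]

We identify $W_{i,j}$ with the $\fb$-module $W_i\oplus W/W_j$. The natural map
$\g/\fb\to\mathrm{Hom}(W_i,W/W_j)$ is $\fb$-equivariant, and any two operators in its image have zero
product on $W_i\oplus W/W_j$. Thus $W_{i,j}$ is a $\g^a$-module. Explicitly, if $a\le i\le j\le b$,
then $f_{a,b}$ sends $w_a$ to $w_{b+1}$ and kills the other basis vectors; otherwise $f_{a,b}$ acts by
zero. Hence $\g^a$ acts on $\Lambda^iW_{i,j}$, and it acts on $\bC\bX$ by derivations.

\section{Representations and coordinate rings}
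\subsection{Representations}
\begin{lem}\label{wedge}
There is an isomorphism of $\g^a$-modules $M_{i,j}\simeq\Lambda^iW_{i,j}$ sending $v_{i,j}$ to
$w_1\wedge\dots\wedge w_i$.
\end{lem}

From now on we identify these two modules. For a collection of complex numbers $c=(c_{a,b})$ put
$f_c=\sum c_{a,b}f_{a,b}$. Since $f_c^2=0$ on $W_{i,j}$, the vector $\exp(f_c)v_{i,j}$ is the
Pl\"ucker vector of the subspace
\[
V_{i,j}(c)=\spa\Bigl(w_a+\sum_{b=j}^{n-1}c_{a,b}w_{b+1}\ :\ 1\le a\le i\Bigr).
\]
The collections $\bV(c)=(V_{i,j}(c))$ therefore form the $(N^-)^a$-orbit of the product of the highest
weight lines. They visibly satisfy \eqref{Rn}, so this orbit lies in $R_n$.

\begin{prop}\label{dense}
Every point of $R_n$ is a limit of points of the form $\bV(c)$.
\end{prop}

\begin{example}
Let $n=3$ and $s\in\bC$. Consider the point
\[
V_{1,1}=\bC w_2,\qquad V_{1,2}=\bC(sw_1+w_3),\qquad V_{2,2}=\spa(w_1,w_3).
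\]
The proof in Section \ref{orbit} produces the curve
\begin{gather*}
V_{1,1}=\bC\bigl(t(s+t)w_1+w_2+tw_3\bigr),\qquad V_{1,2}=\bC\bigl((s+t)w_1+w_3\bigr),\\
V_{2,2}=\spa\bigl((s+t)w_1+w_3,\ w_1+tw_2\bigr).
\end{gather*}
At $t=0$ this is the given point. For $t\ne 0,-s$ it is $\bV(c)$ with $c_{1,2}=1/(s+t)$ and
$c_{1,1}=-c_{2,2}=1/(t(s+t))$.
\end{example}

\subsection{Coordinate ring}
A linear form $\xi\in T_\bm^*$ defines a polynomial $F_\xi\in\bC\bX_\bm$ by
\[
F_\xi(p)=\xi\Bigl(\bigotimes_{i\le j}p_{i,j}^{\T m_{i,j}}\Bigr),\qquad
p=(p_{i,j})\in\prod_{i\le j}\Lambda^iW_{i,j}.
\]
Here is the precise form of Theorem \ref{main}.

\begin{thm}\label{precise}
The ideal $I(R_n)$ is $\g^a$-stable, and the rule $F_\xi\mapsto\xi|_{M_\bm}$ defines an isomorphism
$Q_n\to\bigoplus_\bm M_\bm^*$ of multi-graded algebras and of $\g^a$-modules.
\end{thm}

\section{Proofs}
\subsection{The modules $M_{i,j}$}
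\begin{proof}[Proof of Lemma \ref{wedge}]
Let $v=w_1\wedge\dots\wedge w_i$. For $y\in\fb$ and $P\in S$ we have
$y(Pv)=(y\circ P+\om_i(y)P)v$. So the annihilator of $v$ in $S$ is a $\fb$-stable ideal. It contains
the elements \eqref{gens}, and hence $P\mapsto Pv$ is a homomorphism of $\g^a$-modules
$M_{i,j}\to\Lambda^iW_{i,j}$.

Let $a\le a'\le i$ and $j\le b\le b'$. Apply to $f_{a,b'}^2\in I_{i,j}$ first $E_{a,a'}$ (if $a<a'$),
which sends $f_{a,b'}$ to $-f_{a',b'}$, and then $E_{b+1,b'+1}$ (if $b<b'$), which replaces the second
index $b'$ by $b$. In all cases we obtain a non-zero multiple of
\[
f_{a,b}f_{a',b'}+f_{a,b'}f_{a',b},
\]
so this element lies in $I_{i,j}$. Thus monomials in $M_{i,j}$ are skew-symmetric in their first
indices and in their second indices. It follows that $M_{i,j}$ is spanned by the monomials
\[
f_{a_1,b_1}\cdots f_{a_k,b_k},\qquad a_1<\dots<a_k\le i\le j\le b_1<\dots<b_k,\quad k\ge 0.
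\]
Such a monomial acts on $v$ by replacing each $w_{a_l}$ with $w_{b_l+1}$. Up to sign, this gives each
standard basis vector of $\Lambda^iW_{i,j}$ exactly once.
\end{proof}

\subsection{The orbit}\label{orbit}
\begin{proof}[Proof of Proposition \ref{dense}]
Let $\bV\in R_n$. For each $j<n$ choose an $n\times n$ matrix $x_j$ whose first $i$ columns span
$V_{i,j}$ for all $i\le j$, and whose last $n-j$ columns vanish. Put $x_n=1$.

The $a$-th column of $x_j$ lies in $x_{j+1}W_a+\bC w_{j+1}$. For $j<n-1$ this follows from \eqref{Rn},
and for $j=n-1$ from $V_{a,n-1}\subset W_{a,n-1}$. In other words,
\[
x_j=x_{j+1}h_j+r_j,
\]
where $h_j$ is upper triangular and the image of $r_j$ lies in $\bC w_{j+1}$. Now add a scalar $t$ to
every $h_j$, that is, define
\begin{equation}\label{perturb}
x_n(t)=1,\qquad x_j(t)=x_{j+1}(t)(h_j+t)+r_j .
\end{equation}
Then $x_j(t)\to x_j$ as $t\to0$. The first $i$ columns of $x_j$ are linearly independent for $i\le j$,
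so $x_j(t)W_i\to V_{i,j}$.

For small $t\ne0$ the upper triangular matrices $g_j=(h_{n-1}+t)\cdots(h_j+t)$ are invertible. With
$g_n=1$, formula \eqref{perturb} reads $x_j(t)g_j^{-1}=x_{j+1}(t)g_{j+1}^{-1}+r_jg_j^{-1}$. Therefore
\begin{equation}\label{key}
x_j(t)\,g_j^{-1}=1+\sum_{b=j}^{n-1}r_bg_b^{-1}.
\end{equation}
Define $c=c(t)$ by $r_bg_b^{-1}w_a=c_{a,b}w_{b+1}$, and note that it does not depend on $j$. Apply
\eqref{key} to $W_i$. Since $g_j^{-1}W_i=W_i$, we get $x_j(t)W_i=V_{i,j}(c)$ for all $i\le j$. Hence
$\bV(c(t))\to\bV$.
\end{proof}

\subsection{Duality}
\begin{proof}[Proof of Theorem \ref{precise}]
The map $T_\bm^*\to\bC\bX_\bm$, $\xi\mapsto F_\xi$, sends a tensor product of linear forms to their
product. So it is surjective and $\g^a$-equivariant, and $F_{\xi\T\xi'}=F_\xi F_{\xi'}$.

By Proposition \ref{dense}, $F_\xi$ vanishes on $R_n$ if and only if it vanishes at all points
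$\bV(c)$. Its value on the Pl\"ucker vectors $\exp(f_c)v_{i,j}$ of such a point is
\begin{equation}\label{taylor}
\xi\bigl(\exp(f_c)v_\bm\bigr)=\sum_{\bs}\frac{c^\bs}{\bs!}\,\xi(f^\bs v_\bm),
\end{equation}
a finite sum over multi-indices $\bs=(s_{a,b})$. This polynomial in $c$ is zero exactly when all its
coefficients are zero, and the vectors $f^\bs v_\bm$ span $M_\bm$. Thus
\[
F_\xi\in I(R_n)\iff \xi\in M_\bm^\perp .
\]
Consequently $I(R_n)\cap\bC\bX_\bm$ is the image of the submodule $M_\bm^\perp$, so it is
$\g^a$-stable, and $Q_\bm\simeq T_\bm^*/M_\bm^\perp=M_\bm^*$ as $\g^a$-modules. Finally, the product of
$\xi|_{M_\bm}$ and $\xi'|_{M_{\bm'}}$ is by definition $(\xi\T\xi')|_{M_{\bm+\bm'}}$. Since
$F_\xi F_{\xi'}=F_{\xi\T\xi'}$, our isomorphism is multiplicative.
\end{proof}

\section{Further remarks}
In \cite{Fe2} the cocyclicity of $Q_\bm$ is the last step towards Theorem \ref{main}. Here it is a
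consequence. Let $v_\bm^*\in Q_\bm$ be the product of the $m_{i,j}$-th powers of the Pl\"ucker
coordinates dual to the vectors $w_1\wedge\dots\wedge w_i\in\Lambda^iW_{i,j}$.

\begin{cor}
For every non-zero $F\in Q_\bm$ one has $v_\bm^*\in S\cdot F$.
\end{cor}
\begin{proof}
We regard elements of $Q_\bm$ as linear forms on $M_\bm$. For $v_\bm^*$ the polynomial \eqref{taylor}
equals $1$, so $v_\bm^*$ takes the value $1$ on $v_\bm$ and kills $f^\bs v_\bm$ for $\bs\ne0$. Choose a
monomial $P\in S$ of maximal degree with $F(Pv_\bm)\ne0$. Then the form $P\cdot F$ is non-zero on
$v_\bm$ and kills $f^\bs v_\bm$ for $\bs\ne0$. So it is a non-zero multiple of $v_\bm^*$.
\end{proof}

Our proof does not involve equations for $R_n$. In particular, it neither uses nor reproves the
description of $I(R_n)$ as a saturation in \cite{Fe2}, and it does not address the conjectures of that
paper on generators of $I(R_n)$ and on presentations and monomial bases of $M_\bm$.

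\end{document}
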